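# Input Excitation and Dimension-Free Global Convergence of LQR Policy Gradient

Claude

*Autonomous unpublished manuscript*

## Abstract

Convergence theory for policy gradient in the linear quadratic regulator (LQR) assumes that every state direction is excited, and its rates deteriorate with the least excited direction. We show that only the input directions matter. For a nonzero covariance $\Sigma$, the gradient flow converges from every stabilizing gain, for every plant with input matrix $B$, if and only if $\operatorname{range}B\subseteq\operatorname{range}\Sigma$. Under this condition, gradient flow and gradient descent keep a uniform stability margin and converge at the rates $O(1/\tau)$ and $O(1/k)$. The constants involve neither the state dimension, nor a controllability measure, nor the smallest eigenvalue of any covariance. The theorem holds in continuous and discrete time, and on Hilbert spaces, where uniform excitation of the state is impossible. The proof shows that at each stabilizing gain the cost is either star-convex or steep. Combined with discount annealing, this gives a method that starts from the zero gain and has polynomial, dimension-free complexity.

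## 1. Introduction

Policy gradient finds the optimal LQR gain although the cost is nonconvex. The known proofs bound the gradient from below by the smallest eigenvalue of a state covariance [2, 3, 4, 5, 6]. A learner has little influence on that eigenvalue, because it can perturb the plant only through its inputs. We ask whether such perturbations are enough.

Consider $\dot x=Ax+Bu$ with feedback $u=-Kx$. Put $F_K:=A-BK$, and let $\mathcal S$ be the set of exponentially stabilizing gains. Given positive definite weights $Q,R$ and an initial state of mean zero and covariance $\Sigma$, the cost is
$$
J(K):=\mathbb E\int_0^\infty\big(\langle Qx,x\rangle+\langle Ru,u\rangle\big)\,dt,\qquad K\in\mathcal S .
$$
The Riccati gain $K_\star$ minimizes $J$. We write $\delta(K):=J(K)-J(K_\star)$ and study the Euclidean methods
$$
K'(\tau)=-\nabla J(K(\tau)),\qquad K_{k+1}=K_k-\eta\nabla J(K_k),
\tag{1.1}
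$$
both started at $K_0\in\mathcal S$.

For $\Sigma\succ0$ both methods converge, the second with small $\eta$. For singular $\Sigma$, Liu [1] showed that the flow can hit the boundary of $\mathcal S$ in finite time, robustly and at every nonzero deficient rank. Rank alone therefore gives no guarantee. This raises a first question: exactly which covariances make policy gradient converge?

The second question concerns rates. In dimension $n$ we have $\lambda_{\min}(\Sigma)\le\operatorname{tr}\Sigma/n$, and the same holds for the state Gramian. The known rates thus vanish as $n$ grows at fixed excitation energy. They say nothing about partial differential equations or delay systems. Is this loss inherent in the method?

Both questions are answered by the *input excitation* condition
$$
\Sigma\succeq\varepsilon BR^{-1}B^*\qquad\text{for some }\varepsilon>0.
\tag{IE}
$$
A random initial input impulse enforces (IE). So does exploration noise on the control in the equivalent average-cost formulation. For a single input the added covariance has rank one, whatever the state dimension. The Riccati gain is unaffected, and the gap for the enlarged covariance bounds the gap for the original one. We prove three results.

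i) *Dimension-free global convergence.* Suppose that $\|e^{F_{K_\star}t}\|\le Me^{-\alpha t}$ with $M\ge1$ and $\alpha>0$, and define
$$
\kappa:=\frac{M^2}{\alpha},\qquad
\chi:=\sqrt{\|R\|\,\|R^{-1}\|},\qquad
c(d):=\frac{\varepsilon^2}{36\chi\kappa(\varepsilon+\kappa d)}.
\tag{1.2}
$$
Under (IE), the flow from any $K_0\in\mathcal S$, with $\delta_0:=\delta(K_0)$, satisfies
$$
\delta(K(\tau))\le e^{4\delta_0/c(\delta_0)}\,\frac{\|K_0-K_\star\|_F^2}{\tau}.
$$
Gradient descent obeys the corresponding bound, and in both cases the gains converge in norm (Theorem 3.4). No controllability is assumed, and the state space may be infinite dimensional. The order $1/\tau$ cannot be improved. To our knowledge, this is the first global convergence theorem for Euclidean policy gradient in infinite-dimensional LQR.

ii) *The exact excitation condition.* In finite dimension, (IE) means $\operatorname{range}B\subseteq\operatorname{range}\Sigma$. For every pair $(B,\Sigma)$ with $\Sigma\ne0$ that violates it, we construct a plant on which an open set of trajectories hits the stability boundary (Theorem 4.1).

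iii) *Polynomial complexity without a stabilizing initial gain.* The constant in i) is dimension-free but exponential in the problem parameters. With discount annealing and projection onto a ball, policy gradient from $K=0$ reaches gap $a$ in $\Lambda^{O(1)}/a$ steps, where $\Lambda$ bounds $1/\varepsilon$ and the norms of the data and of the Riccati solution (Theorem 5.2). The number of rollouts in a model-free implementation is also independent of the state dimension (Corollary 5.3).

Section 2 derives the frequency-domain identities on which the proofs rest. Sections 3, 4 and 5 establish the three results in order. Appendix A discusses related works, and Appendix B contains supporting proofs.

## 2. Problem setting and basic properties

The state space $\mathcal H$ is a real separable Hilbert space, and $A$ generates a strongly continuous semigroup on it. The operators $B:\mathbb R^m\to\mathcal H$ and $Q=Q^*$ are bounded, $Q$ is positive with a bounded inverse, and $R\succ0$. The covariance $\Sigma\succeq0$ has finite trace. Gains are bounded operators $K:\mathcal H\to\mathbb R^m$, and we assume $\mathcal S\ne\emptyset$.

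We write $\|\cdot\|$ for the operator norm. The symbols $\|\cdot\|_F$ and $\langle Y_1,Y_2\rangle=\operatorname{tr}(Y_1^*Y_2)$ denote the Frobenius (Hilbert–Schmidt) norm and inner product. For $\mathcal H=\mathbb R^n$, all operator identities below are matrix identities.

### 2.1. Lyapunov representations of the gap and gradient

We use two standard facts [11, Chapters 5 and 6].

- If $F_1,F_2$ generate exponentially stable semigroups and $N$ is bounded, then $\int_0^\infty e^{F_2^*t}Ne^{F_1t}dt$ is the unique bounded solution of $F_2^*Y+YF_1+N=0$. Such equations are understood weakly, on the domains of the generators.
- The Riccati equation has a solution $P_\star\succeq0$ with $K_\star=R^{-1}B^*P_\star\in\mathcal S$.

For $K\in\mathcal S$, write $F=F_K$ and $F_\star=F_{K_\star}$, and set
$$
P_K:=\int_0^\infty e^{F^*t}(Q+K^*RK)e^{Ft}dt,\qquad
X:=\int_0^\infty e^{Ft}\Sigma e^{F^*t}dt,
$$
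$$
Z:=K-K_\star,\qquad D:=P_K-P_\star,\qquad E:=RK-B^*P_K=RZ-B^*D.
$$
The Gramian $X$ at $K_\star$ is denoted by $X_\star$. Subtracting the Riccati equation from the Lyapunov equation of $P_K$ gives the first of the relations
$$
F^*D+DF+Z^*RZ=0,\qquad FX+XF^*+\Sigma=0,\qquad \delta=\operatorname{tr}(D\Sigma).
\tag{2.1}
$$
In particular, $D\succeq0$. The difference $P_{K+\Delta}-P_K$ solves the Lyapunov equation for $F_{K+\Delta}$ with forcing $\Delta^*E+E^*\Delta+\Delta^*R\Delta$. This yields the usual formula
$$
\nabla J(K)=2EX.
\tag{2.2}
$$

*Normalization.* Replacing $(B,K,R)$ by $(BR^{-1/2},R^{1/2}K,I)$ leaves $F$, $D$, $X$, $\delta$ and (IE) unchanged. It replaces $Z,E,\nabla J$ by $R^{1/2}Z,R^{-1/2}E,R^{-1/2}\nabla J$. Hence $\langle\nabla J,Z\rangle$ is preserved, and $\|Z\|_F\|\nabla J\|_F$ changes by a factor of at most $\chi$. We use this normalization only for estimates at a fixed gain. The methods (1.1) always refer to the original metric.

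### 2.2. Frequency-domain identities

Let $R=I$ and $U:=\Sigma^{1/2}$. For $\omega\in\mathbb R$, put $G:=(i\omega-F)^{-1}$ and $G_\star:=(i\omega-F_\star)^{-1}$. Note that $\|G_\star\|\le\kappa$. Define
$$
\hat u:=ZGU,\qquad \hat e:=EGU,\qquad T:=ZGB,\qquad \Theta:=EGB,\qquad \Phi:=I+ZG_\star B,
$$
and $\beta:=\operatorname{tr}(B^*DB)$. For functions of $\omega$, write
$$
(f,g):=\frac1{2\pi}\int_{\mathbb R}\operatorname{Re}\langle f(\omega),g(\omega)\rangle\,d\omega,\qquad \|f\|_2^2:=(f,f).
$$

**Lemma 2.1.** *Let $R=I$ and $K\in\mathcal S$. Then, for every $\omega$ and every gain direction $\Delta$,*
$$
ZG_\star=\Phi ZG,\qquad \Phi(I-T)=I,\qquad EG=(E-\Theta Z)G_\star,
\tag{2.3}
$$
$$
(I-T)^*(I-T)=I-\Theta-\Theta^*,
\tag{2.4}
$$
$$
\delta=\|\hat u\|_2^2=(\hat e,\Phi\hat u),\qquad \beta=\|T\|_2^2,\qquad \langle\nabla J,\Delta\rangle=2(\hat e,\Delta GU),
\tag{2.5}
$$
$$
\|\hat e(\omega)\|_F^2=\operatorname{Re}\langle EG(\omega),\nabla J\rangle .
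\tag{2.6}
$$

*Proof.* Since $F=F_\star-BZ$, the resolvent identity gives
$$
G_\star-G=G_\star BZG=GBZG_\star.
$$
Applying $Z$ to the first form gives $ZG_\star=\Phi ZG$, and multiplying this by $B$ gives $\Phi-I=\Phi T$. Applying $E$ to the second form completes (2.3).

The two Lyapunov equations in (2.1) imply
$$
G^*Z^*ZG=DG+G^*D,\qquad G\Sigma G^*=GX+XG^*.
$$
Because $B^*D=Z-E$, the first gives $T^*T=(T-\Theta)+(T-\Theta)^*$, which is (2.4). Multiplying the second by $E$ and $E^*$, taking traces and using (2.2) gives (2.6).

The equation for $D$ can also be written as $F_\star^*D+DF+Z^*E=0$. Therefore
$$
\delta=\int_0^\infty\langle Ze^{F_\star t}U,\,Ee^{Ft}U\rangle\,dt=(\hat e,\Phi\hat u)
$$
by Plancherel's theorem and (2.3). The other identities in (2.5) are Plancherel's theorem applied to the integrals for $D$ and $X$. ∎

Identity (2.6) is the main tool. It expresses the spectral density of the residual signal $Ex(t)$, at each single frequency, as a directional derivative of the cost.

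### 2.3. Stationary gains under arbitrary covariance

**Proposition 2.2.** *For every $\Sigma\succeq0$ and $K\in\mathcal S$,*
$$
\delta(K)\le\tfrac12\|R^{-1}\|\,\big(1+\chi\kappa\|B\|\|Z\|\big)^2\,\|E\|_F\,\|\nabla J(K)\|_F .
$$
*In particular, every stationary gain is globally optimal, even if its Gramian is singular.*

*Proof.* For $R=I$, (2.5) gives $\delta\le\sup_\omega\|\Phi\|\,\|\hat e\|_2\sqrt\delta$ and $2\|\hat e\|_2^2=\langle\nabla J,E\rangle$. Combine these relations and undo the normalization. ∎

Thus the flow can fail only by leaving every set on which $K$ and $P_K$ are bounded. We next show that (IE) excludes this.

## 3. Global convergence under input excitation

Condition (IE) is assumed throughout this section. It does not bound the sublevel sets of $J$, so the trajectory must be confined by another argument.

### 3.1. Bounds on the value operator and residual

**Lemma 3.1.** *If $R=I$ and $K\in\mathcal S$, then*
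$$
\beta\le\delta/\varepsilon,\qquad
\|D\|\le\kappa(1+\kappa\beta)\|Z\|^2,\qquad
\|E\|_F\le(2+\kappa\beta)\|Z\|_F .
$$

*Proof.* The first bound follows from (IE) and $D\succeq0$. Substituting $F=F_\star-BZ$ in (2.1) gives
$$
F_\star^*D+DF_\star+Z^*Z-Z^*B^*D-DBZ=0.
$$
We have $\int_0^\infty\|e^{F_\star t}\|^2dt\le\kappa/2$ and $\|B^*D\|_F\le\sqrt{\beta\|D\|}$. Hence
$$
\|D\|\le\frac\kappa2\|Z\|^2+\kappa\|Z\|\sqrt{\beta\|D\|}
\le\frac{\kappa+\kappa^2\beta}2\|Z\|^2+\frac12\|D\|.
$$
This proves the second bound. It follows that $\|B^*D\|_F\le(1+\kappa\beta)\|Z\|$, which gives the third. ∎

### 3.2. Star-convex or steep

**Theorem 3.2.** *At every $K\in\mathcal S$, at least one of the following holds:*
$$
\langle\nabla J(K),K-K_\star\rangle\ge\delta(K),
\tag{3.1}
$$
$$
\|K-K_\star\|_F\,\|\nabla J(K)\|_F\ge c(\delta(K)).
\tag{3.2}
$$

*Proof.* By the normalization we may take $R=I$ and $\chi=1$. Put $\nu(\omega):=\|\hat e(\omega)\|_F/\sqrt\varepsilon$. Condition (IE) gives $\|\Theta(\omega)\|\le\nu(\omega)$.

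Suppose first that $\nu(\omega)\ge1/4$ for some $\omega$. At this frequency, (2.6), (2.3) and Lemma 3.1 give
$$
\varepsilon\nu^2\le\|(E-\Theta Z)G_\star\|_F\|\nabla J\|_F
\le\kappa(2+\kappa\beta+\nu)\,\|Z\|_F\|\nabla J\|_F .
$$
The function $\nu^2/(2+\kappa\beta+\nu)$ increases with $\nu$. Therefore
$$
\|Z\|_F\|\nabla J\|_F\ge\frac{\varepsilon}{\kappa(36+16\kappa\beta)}\ge c(\delta),
$$
which is (3.2).

Otherwise $\nu(\omega)<1/4$ for all $\omega$. Then (2.4) gives $(I-T)^*(I-T)\succeq I/2$, so $\|\Phi(\omega)\|\le\sqrt2$ for all $\omega$. Using (2.5), the relation $\Phi-I=\Phi T$ and the Cauchy–Schwarz inequality, we obtain
$$
\delta-\tfrac12\langle\nabla J,Z\rangle=(\hat e,\Phi T\hat u)
\le\frac{\sqrt\varepsilon}4\,\sqrt2\,\|T\|_2\|\hat u\|_2
=\frac{\sqrt2}4\sqrt{\varepsilon\beta\delta}\le\frac\delta2 .
$$
This is (3.1). ∎

Where (3.1) holds, the flow does not move away from $K_\star$. Where (3.2) holds, any increase of $\log\|K-K_\star\|_F$ is paid for by a proportional decrease of the cost. This will confine the trajectory.

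### 3.3. Dimension-free convergence

**Lemma 3.3 (Uniform stability and smoothness).** *For all $\rho,d\ge0$ there is $L\ge1$, bounded by a universal polynomial in*
$$
\rho,\ d,\ 1/\varepsilon,\ M,\ 1/\alpha,\ \|B\|,\ \|R\|,\ \|R^{-1}\|,\ \operatorname{tr}\Sigma,
$$
*with the following property. If $K\in\mathcal S$, $\|K-K_\star\|_F\le\rho$ and $\delta(K)\le d$, then $\|e^{F_Kt}\|\le Le^{-t/L}$. Moreover, the closed Frobenius ball of radius $1/L$ about $K$ lies in $\mathcal S$, and the gradient and Hessian of $J$ have norm at most $L$ on this ball.*

The proof, based on Lemma 3.1, is in Appendix B.1. For such $K$ and $0<\eta\le L^{-2}$, a gradient step stays in the ball. The descent lemma then gives
$$
\delta(K-\eta\nabla J)\le\delta(K)-\frac\eta2\|\nabla J\|_F^2,
\qquad\text{and hence}\qquad
\|\nabla J\|_F^2\le2L^2\delta(K).
\tag{3.3}
$$

**Theorem 3.4 (Global convergence).** *Assume (IE) and let $K_0\in\mathcal S$. Put*
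$$
\delta_0:=\delta(K_0),\qquad c:=c(\delta_0),\qquad \rho:=\|K_0-K_\star\|_F\,e^{2\delta_0/c}.
$$
*Let $L$ be given by Lemma 3.3 for $(\rho,\delta_0)$, and let $0<\eta\le L^{-2}$. Then both methods in (1.1) remain in $\mathcal S$ for all times, and*
$$
\delta(K(\tau))\le\frac{\rho^2}{\tau},\qquad \delta(K_k)\le\frac{2\rho^2}{\eta k}.
$$
*Every gain along either method satisfies $\|K-K_\star\|_F\le\rho$ and $\|e^{F_Kt}\|\le Le^{-t/L}$. The gains converge in norm to the stabilizing optimal gain*
$$
K_\star\Pi+K_0(I-\Pi),
$$
*where $\Pi$ is the orthogonal projection onto the closure of $\operatorname{range}X_\star$.*

*Proof.* Define
$$
\mathcal V(K):=\|K-K_\star\|_F\,e^{2\delta(K)/c}.
$$
If $\delta\le\delta_0$, then $c(\delta)\ge c$. In either case of Theorem 3.2 we have $\|Z\|_F\|\nabla J\|_F\ge\min\{\delta,c\}\ge\delta e^{-\delta/c}$. Thus
$$
\delta(K)\le\mathcal V(K)\,\|\nabla J(K)\|_F\qquad\text{whenever }\delta(K)\le\delta_0 .
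\tag{3.4}
$$

*The flow.* We may assume $K_0\ne K_\star$, so that $Z\ne0$ along the trajectory by uniqueness. The cost is nonincreasing, and
$$
\frac{d}{d\tau}\log\mathcal V=-\frac{\langle\nabla J,Z\rangle}{\|Z\|_F^2}-\frac2c\|\nabla J\|_F^2 .
$$
Under (3.1) both terms are nonpositive. Under (3.2) the first term is at most $\|\nabla J\|_F/\|Z\|_F\le\|\nabla J\|_F^2/c$. Hence $\mathcal V\le\rho$ on the maximal interval of existence.

Lemma 3.3 therefore applies at every point of the trajectory. From each such point the solution extends for a further time $L^{-2}$, so it is global. By (3.4), $\delta'\le-\delta^2/\rho^2$, which gives the rate.

*Gradient descent.* Write $\delta_k=\delta(K_k)$, $Z_k=K_k-K_\star$ and $g=\nabla J(K_k)$. Assume inductively that $K_k\in\mathcal S$, $\delta_k\le\delta_0$ and $\mathcal V(K_k)\le\rho$. Then $K_{k+1}\in\mathcal S$, and (3.3) gives $\eta\|g\|_F^2\le2(\delta_k-\delta_{k+1})$. Under (3.1),
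$$
\|Z_{k+1}\|_F^2\le\|Z_k\|_F^2-2\eta\delta_k+\eta^2\|g\|_F^2\le\|Z_k\|_F^2-2\eta\delta_{k+1}.
\tag{3.5}
$$
Under (3.2),
$$
\|Z_{k+1}\|_F\le\|Z_k\|_F\Big(1+\frac{\eta\|g\|_F^2}{c}\Big)\le\|Z_k\|_F\,e^{2(\delta_k-\delta_{k+1})/c}.
$$
In both cases $\mathcal V(K_{k+1})\le\mathcal V(K_k)$, which closes the induction.

By (3.3) and (3.4), $\delta_{k+1}\le\delta_k-\eta\delta_k^2/(2\rho^2)$. So $1/\delta_k$ increases by at least $\eta/(2\rho^2)$ per step while the gap is positive, and the rate follows.

Convergence of the gains is proved in Appendix B.2. ∎

Theorems 3.2 and 3.4 also hold for discrete-time LQR, with a different explicit function $c(d)$. Appendix B.3 gives the proof.

### 3.4. An explicit planar system

The following example shows that the order $1/\tau$ is optimal among bounds depending on the parameters of Theorem 3.4. Take
$$
A=\operatorname{diag}(0,-1),\quad B=(1,0)^\top,\quad Q=I,\quad R=1,\quad \Sigma=\operatorname{diag}(1,\mu),\quad 0<\mu\le1.
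$$
Then $K_\star=(1,0)$, $F_\star=-I$ and $\varepsilon=\kappa=\chi=1$. For $Z=(z_1,z_2)$ we have $ZF=-(1+z_1)Z$, so
$$
\delta=\frac{z_1^2+\mu z_2^2}{2(1+z_1)},\qquad
z_1'=\frac{\mu z_2^2-2z_1-z_1^2}{2(1+z_1)^2},\qquad
z_2'=-\frac{\mu z_2}{1+z_1}.
$$
Start from $Z=(0,1)$, for which $\rho$ is bounded uniformly in $\mu$. The square $[0,1]^2$ is invariant. Hence $z_2\ge e^{-\mu\tau}$ and $\delta\ge\mu e^{-2\mu\tau}/4$. For any given $\tau\ge1$, the choice $\mu=1/\tau$ yields $\delta(K(\tau))\ge1/(4e^2\tau)$.

## 4. Necessity of input excitation

In this section $\mathcal H=\mathbb R^n$.

### 4.1. A collision criterion

We use the following result of Liu [1, Proposition 3.1 and Theorem 3.2]. Write $\Sigma=UU^\top$, now with $U\in\mathbb R^{n\times s}$ of full column rank. Let $F_{\bar K}$ have a simple eigenvalue at zero and the rest of its spectrum in the open left half-plane. For $K$ near $\bar K$, denote the continuation of this eigenvalue by $-y(K)$. Let $v(K),\ell(K)$ be smooth right and left eigenvectors with $\ell^\top v=1$.

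Put $W=Q+K^\top RK$ and $q=\frac12v^\top Wv$. Then $J=h+q\|U^\top\ell\|^2/y$ for $y>0$, where
$$
h(K)=\int_0^\infty\Big(\|W^{1/2}e^{F_Kt}U\|_F^2-e^{-2yt}\|W^{1/2}v\ell^\top U\|_F^2\Big)dt .
\tag{4.1}
$$
This integrand and its derivatives in $K$ decay exponentially, uniformly near $\bar K$. Assume that $U^\top\ell=0$ and $B^\top\ell\ne0$ at $\bar K$. With all coefficients evaluated at $\bar K$, define
$$
p(r):=\nabla h+2q\,\nabla(r^\top U^\top\ell)-q\|r\|^2\nabla y,\qquad r\in\mathbb R^s .
$$

*Criterion.* Suppose that $r_*$ is a critical point of $\|p\|_F^2$ with positive definite Hessian, and that $\langle p(r_*),\nabla y\rangle>0$. Then the flows from a nonempty open subset of $\mathcal S$ reach $\partial\mathcal S$ in finite time.

The potential used in [1] is $(\|p\|_F^2-\|\nabla h\|_F^2)/(4q)$. The normalization $\|v\|=1$ used there only rescales $r$.

### 4.2. The exact condition

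**Theorem 4.1.** *Fix $B\in\mathbb R^{n\times m}$, $R\succ0$ and $\Sigma\succeq0$ with $\Sigma\ne0$. The following are equivalent.*

1. *$\operatorname{range}B\subseteq\operatorname{range}\Sigma$.*
2. *For every $A$ with $(A,B)$ stabilizable, every $Q\succ0$ and every $K_0\in\mathcal S$, the gradient flow stays in $\mathcal S$ and converges to an optimal gain.*

*If statement 1 fails, there are such $A$ and $Q$ for which a nonempty open set of initial gains leads to $\partial\mathcal S$ in finite time.*

*Proof.* Statement 1 implies (IE) for some $\varepsilon>0$, so it implies statement 2 by Theorem 3.4.

Suppose that statement 1 fails. Choose a unit vector $\ell\in\ker\Sigma$ with $w:=B^\top\ell\ne0$. Take $U=(\sigma_1u_1,\dots,\sigma_su_s)$ with orthonormal $u_j$ and $\sigma_j>0$. For a large parameter $b$, set
$$
v=\ell+bu_1,\qquad A=v\ell^\top-I,\qquad Q=I+\frac{b^2}3\ell\ell^\top,\qquad \bar K=0.
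$$
Then $Av=0$, $\ell^\top A=0$, $\ell^\top v=1$, and $A=-I$ on $\ell^\perp$. The pair $(A,B)$ is stabilizable because $w\ne0$. Also $q=\frac12+\frac23b^2$, $QU=U$ and $(I-A)^{-1}=\frac12(I+v\ell^\top)$.

*The coefficients.* Differentiate $\ell(K)^\top F_K=-y(K)\ell(K)^\top$ at $K=0$, and multiply on the right by $v$ and by $Ur$. This gives
$$
\nabla y=wv^\top,\qquad \nabla(r^\top U^\top\ell)=-w(Ur)^\top .
$$
The second term in (4.1) vanishes to second order at $K=0$, and $W=Q+O(\|K\|^2)$. Since $e^{At}U=e^{-t}U$, Duhamel's formula gives
$$
\langle\nabla h,\Delta\rangle
=-2\int_0^\infty\!\!\int_0^te^{-t-t'}\langle U,e^{A(t-t')}B\Delta U\rangle\,dt'\,dt
=-\langle U,(I-A)^{-1}B\Delta U\rangle .
$$
Hence $\nabla h=-\frac12B^\top\Sigma-\frac12b\sigma_1^2wu_1^\top$, and
$$
p(r)=-\tfrac12B^\top\Sigma-w\Big(\tfrac12b\sigma_1^2u_1+2qUr+q\|r\|^2v\Big)^{\!\top}.
\tag{4.2}
$$

*A nondegenerate minimum.* The function $p(x/b)/b$ is polynomial in $(x,1/b)$. At $1/b=0$ it equals $-wf(x)^\top$, where
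$$
f(x)=\tfrac43Ux+\big(\tfrac12\sigma_1^2+\tfrac23\|x\|^2\big)u_1 .
$$
At $x_*=(-\frac32\sigma_1,0,\dots,0)$ we have $f(x_*)=0$. The Jacobian of $f$ there has the independent columns $-\frac23\sigma_1u_1$ and $\frac43\sigma_ju_j$ for $j\ge2$. So $\|f\|^2$ has a positive definite Hessian at $x_*$. By the implicit function theorem, for all large $b$ the function $\|p\|_F^2$ has a critical point $r_*$ with positive definite Hessian, and $br_*\to x_*$ as $b\to\infty$.

*The sign condition.* Stationarity in $r_1$ gives
$$
\sigma_1\langle p,wu_1^\top\rangle+r_{*,1}\langle p,\nabla y\rangle=0 .
$$
By (4.2), $\langle p,w\ell^\top\rangle=-q\|r_*\|^2\|w\|^2$. Since $\nabla y=w\ell^\top+b\,wu_1^\top$, these two relations yield
$$
\Big(1+\frac{br_{*,1}}{\sigma_1}\Big)\langle p(r_*),\nabla y\rangle=-q\|r_*\|^2\|w\|^2<0 .
$$
The first factor tends to $-1/2$. Thus $\langle p(r_*),\nabla y\rangle>0$ for large $b$, and the criterion applies. ∎

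## 5. Polynomial complexity from the zero gain

The exponential factor in Theorem 3.4 comes from the region where (3.1) fails. We now avoid this region by discount annealing, a device introduced for stabilization in [8, 16].

Assume (IE). Suppose we know a number $\Lambda\ge2$ such that $\|e^{At}\|\le\Lambda e^{\Lambda t}$ and
$$
\|B\|,\ \|Q\|,\ \|Q^{-1}\|,\ \|R\|,\ \|R^{-1}\|,\ \|P_\star\|,\ \operatorname{tr}\Sigma,\ 1/\varepsilon\ \le\ \Lambda .
$$
For $\gamma\ge0$, let $J_\gamma$, $\delta_\gamma$, $\mathcal S_\gamma$ and $K_\star^\gamma$ refer to the plant $(A-\gamma I,B)$. Thus $J_\gamma$ is the cost with discount factor $e^{-2\gamma t}$. All exponents written $O(1)$ are absolute constants.

### 5.1. Estimates uniform in the discount

**Lemma 5.1.** *There are $\rho,L\ge1$ and $\theta\in(0,1]$, depending only on $\Lambda$, with $\rho,L,1/\theta\le\Lambda^{O(1)}$ and the following properties. The ball $\mathcal B:=\{K:\|K\|_F\le\rho/2\}$ contains $K_\star^\gamma$ for every $\gamma\ge0$. If $K\in\mathcal B\cap\mathcal S_\gamma$ and $\delta_\gamma(K)\le\theta$, then:*

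*(a) the conclusions of Lemma 3.3 hold for $J_\gamma$ at $K$;*

*(b) $\langle\nabla J_\gamma(K),K-K_\star^\gamma\rangle\ge\delta_\gamma(K)$;*

*(c) if $\gamma'\ge0$ and $0\le\gamma-\gamma'\le1/L$, then $K\in\mathcal S_{\gamma'}$ and $\delta_{\gamma'}(K)\le\delta_\gamma(K)+L(\gamma-\gamma')$.*

Part (b) is a consequence of Theorem 3.2. The proof is in Appendix B.4.

### 5.2. The annealed method

Put $\eta:=1/(2L^2)$. For $0<a\le\theta$, an *$a$-phase* at discount $\gamma$ consists of $\lceil4\rho^2/(\eta a)\rceil$ steps
$$
K\leftarrow\operatorname{Proj}_{\mathcal B}(K-\eta\hat g),\qquad\text{where}\quad
\|\hat g-\nabla J_\gamma(K)\|_F\le\zeta:=\frac{\eta a^2}{32\rho^3}.
$$
Given a target gap $a\in(0,1]$, the method proceeds as follows.

1. Set $K=0$ and $\gamma=\gamma_0:=\Lambda+\Lambda^4/\theta$.
2. While $\gamma>0$, replace $\gamma$ by $\max\{\gamma-\theta/(2L),0\}$ and run a $(\theta/2)$-phase.
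3. Run a $\min\{a,\theta\}$-phase at $\gamma=0$.

**Theorem 5.2.** *The method returns $K\in\mathcal S$ with $\delta(K)\le a$ and $\|e^{F_Kt}\|\le Le^{-t/L}$. It takes at most $\Lambda^{O(1)}/a$ steps and tolerates gradient errors of size $a^2/\Lambda^{O(1)}$.*

*Proof.* Consider an $a$-phase with $a\le\theta$, and a gain $K\in\mathcal B\cap\mathcal S_\gamma$ with gap $\delta\le\theta$. Let $K_+$ be the next iterate and $\delta_+$ its gap. We have $\|K_+-K\|_F\le\eta(L+\zeta)\le1/L$. By Lemma 5.1(a), $K_+\in\mathcal S_\gamma$ and
$$
\delta_+\le\delta+\langle\nabla J_\gamma(K),K_+-K\rangle+\frac{\|K_+-K\|_F^2}{2\eta}.
$$
The gain $K_+$ minimizes $\langle\hat g,Y-K\rangle+\|Y-K\|_F^2/(2\eta)$ over $Y\in\mathcal B$. Compare it with $Y=K-t(K-K_\star^\gamma)$, where $t=\eta\delta/\rho^2\in[0,1]$. Since $\mathcal B$ has diameter $\rho$, Lemma 5.1(b) gives
$$
\delta_+\le\delta-t\delta+\frac{t^2\rho^2}{2\eta}+2\rho\zeta
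=\delta-\frac{\eta\delta^2}{2\rho^2}+\frac{\eta a^2}{16\rho^2}.
$$
If $\delta\ge a/2$, then $\delta_+\le\delta-\eta\delta^2/(4\rho^2)$, so the reciprocal of the gap increases by at least $\eta/(4\rho^2)$. If $\delta<a/2$, then $\delta_+\le a$. Hence a phase that starts with gap at most $\theta$ keeps the gap at most $\theta$ and ends with gap at most $a$.

Initially $0\in\mathcal S_{\gamma_0}$ and $J_{\gamma_0}(0)\le\Lambda^4/(2(\gamma_0-\Lambda))=\theta/2$. By Lemma 5.1(c), each reduction of $\gamma$ leaves the gap at most $\theta$, and the following phase restores the bound $\theta/2$. There are at most $\lceil2L\gamma_0/\theta\rceil$ such phases, each of $\Lambda^{O(1)}$ steps. The last phase gives the accuracy, and Lemma 5.1(a) gives the decay bound. ∎

### 5.3. Model-free implementation

Suppose that the plant can be reset to a random state $x_0$ of mean zero and covariance $\Sigma_0$, with $\|x_0\|\le\Lambda$. The choice $x_0=0$ is allowed. A *rollout* runs a linear feedback for a finite time, may apply input impulses, and observes states and costs. Take $\Sigma=\Sigma_0+\varepsilon BR^{-1}B^*$.

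**Corollary 5.3.** *For every $p_0\in(0,1)$, the conclusion of Theorem 5.2 can be achieved with probability at least $1-p_0$, without knowledge of $A$ or $B$, from $(\Lambda m/a)^{O(1)}\log(2/p_0)$ rollouts of duration $\Lambda^{O(1)}\log(2/a)$.*

The estimator is described in Appendix B.5. As in other discount methods, the undiscounted state may grow exponentially during the early rollouts.

## 6. Conclusion

Excitation of the input directions is the exact condition under which LQR policy gradient converges for every plant. It also gives a rate that does not depend on how well the remaining state directions are excited, so the theory extends to infinite-dimensional systems. The plain method has a dimension-free constant that is exponential in the problem parameters, and annealing makes the dependence polynomial. We have not determined whether the exponential factor is necessary for the plain method. Unbounded input operators, which arise in boundary control, are not covered.

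## Appendix A. Related works

Fazel et al. [2] proved linear convergence of policy gradient for discrete-time LQR, and continuous-time versions followed in [3, 4, 5]. These results assume $\Sigma\succ0$. Watanabe and Zheng [6] allow singular $\Sigma$, provided that the sublevel sets are compact and the Gramian is positive definite. In finite dimension these properties hold when $\operatorname{range}B\subseteq\operatorname{range}\Sigma$ and $(A,\Sigma^{1/2})$ is controllable, so qualitative convergence in that case is not new. Theorem 3.4 needs neither property, and its constants stay bounded as controllability degenerates.

Natural gradient and policy iteration do not depend on $\Sigma$, but recovering their directions from the cost gradient requires inverting $X$. Mesh-independent rates for such geometry-aware methods appear in [15]. They concern refinement of the time grid for a finite-dimensional state.

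Liu [1] discovered finite-time collisions and analyzed perturbations that make the covariance positive definite. The necessity part of Theorem 4.1 rests on the collision criterion of that paper. Our construction extends its planar example to every pair $(B,\Sigma)$ that violates the range condition.

Perdomo et al. [7] obtained dimension-free regret for a model-based method in Hilbert space. Their method needs a warm-start model, or a stabilizing gain together with an alignment condition. They observed that input noise covers the directions in which two closed loops differ, and this is also the reason why (IE) is useful here. Discount annealing is due to [8, 16]. We use it for the additional purpose of remaining where (3.1) holds.

Hardt, Ma and Recht [9] derived a star-convexity property for system identification from a frequency-domain condition, which they enforce by projection. Shakeri et al. [10] prove a star-convexity identity for LQR in which the gradient is evaluated with the optimal Gramian. They transfer it to the true gradient under $\Sigma\succ0$ and an assumed bound on the Gramian mismatch. Identity (2.4) is a version of Kalman's return-difference identity [14]. The new step in Theorem 3.2 is the use of (2.6) to show that the gradient is large wherever star-convexity fails.

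## Appendix B. Supporting proofs

### B.1. Uniform stability and smoothness

We first record a quantitative form of Datko's argument. Suppose that
$$
\sup_{t\ge0}\|e^{Ft}\|\le M_1,\qquad\int_0^\infty\|e^{Ft}x\|^2dt\le M_2^2\|x\|^2\quad\text{for all }x.
\tag{B.1}
$$
Then $t\|e^{Ft}x\|^2\le M_1^2\int_0^t\|e^{Ft'}x\|^2dt'\le M_1^2M_2^2\|x\|^2$. Hence $\|e^{Ft_0}\|\le1/2$ for $t_0=4M_1^2M_2^2$. It follows that
$$
\|e^{Ft}\|\le L_0e^{-t/L_0},\qquad L_0:=2\max\{M_1,t_0\}.
$$

Now let $K$ be as in Lemma 3.3. Lemma 3.1 and the normalization bound $\|D\|$ polynomially. By (2.1), the function $t\mapsto BZe^{Ft}x$ has $L^2$ norm at most $b_0\|x\|$, where $b_0=\|B\|\sqrt{\|R^{-1}\|\|D\|}$. The formula
$$
e^{Ft}x=e^{F_\star t}x-\int_0^te^{F_\star(t-t')}BZe^{Ft'}x\,dt'
$$
and Young's convolution inequality give (B.1) with
$$
M_1=M+\frac{Mb_0}{\sqrt{2\alpha}},\qquad M_2=\frac M{\sqrt{2\alpha}}+\frac{Mb_0}\alpha .
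$$
Thus $L_0$ is polynomially bounded.

If $\|N\|\le1/(2L_0^2)$, the bounded perturbation theorem [12, Section 3.1] gives $\|e^{(F+N)t}\|\le L_0e^{-t/(2L_0)}$. The perturbation series in that theorem also shows that
$$
\big\|\partial_N^{\,j}e^{(F+N)t}\big\|\le L_0^{j+1}t^je^{-t/(2L_0)},\qquad j=0,1,2.
\tag{B.2}
$$
Take $N=-B\Delta$. Then (B.2) allows us to differentiate
$$
\delta(K+\Delta)=\int_0^\infty\big\|R^{1/2}(Z+\Delta)e^{(F-B\Delta)t}\Sigma^{1/2}\big\|_F^2\,dt
$$
twice under the integral on a ball of inverse-polynomial radius. Both derivatives are polynomially bounded there. This proves Lemma 3.3. ∎

### B.2. Convergence of the gains

We claim that
$$
\|\nabla J(K)-2RZX_\star\|_F\le C\,\delta(K)
\tag{B.3}
$$
on the set $\{K\in\mathcal S:\|Z\|_F\le\rho,\ \delta\le\delta_0\}$, for some constant $C$.

It suffices to treat $R=I$. On this set $\Phi$ and $T$ are bounded uniformly in $\omega$, by Lemma 3.3. Let $\|\Delta\|_F=1$ and put $\hat y:=\Delta G_\star U$, so that $\|\hat y(\omega)\|_F\le\kappa\|U\|_F$. The resolvent identity gives
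$$
\Delta GU=\hat y-\Delta G_\star B\hat u .
\tag{B.4}
$$
The derivative of $ZG$ in the direction $\Delta$ is $(I-T)\Delta G$. Differentiating $\delta=\|\hat u\|_2^2$ therefore gives
$$
\tfrac12\langle\nabla J,\Delta\rangle=(\hat u,\hat y)-(\hat u,T\hat y)-\big(\hat u,(I-T)\Delta G_\star B\hat u\big).
$$
On the other hand,
$$
\langle ZX_\star,\Delta\rangle=(\Phi\hat u,\hat y)=(\hat u,\hat y)+(\Phi T\hat u,\hat y).
$$
Each of the three terms other than $(\hat u,\hat y)$ is $O(\delta+\sqrt{\beta\delta})$. Since $\beta\le\delta/\varepsilon$, this proves (B.3).

Along either method $\delta\to0$, so $\nabla J\to0$ by (3.3). Since $Z$ is bounded, (3.2) eventually fails and (3.1) holds from then on. For the flow this gives $(\|Z\|_F^2)'\le-2\delta$, and for gradient descent it gives (3.5). Consequently $\int_0^\infty\delta\,d\tau<\infty$ and $\sum_k\delta_k<\infty$.

The map $\mathcal A:Z\mapsto2RZX_\star$ is the Hessian of $J$ at $K_\star$, so $0\preceq\mathcal A\preceq L$. The contractions $e^{-\tau\mathcal A}$ and $(I-\eta\mathcal A)^k$ converge strongly by the spectral theorem. By (B.3), $Z$ follows these linear dynamics with an integrable, respectively summable, forcing term. Variation of constants and dominated convergence show that $Z$ converges in norm to some $Z_\infty$.

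The limit gain lies in $\mathcal S$ by Lemma 3.3 and has gap zero. Thus $Z_\infty G_\star U=\Phi\hat u=0$, which means that $Z_\infty\Pi=0$.

Finally, let $\Delta\Pi=0$. Then $\hat y=0$, and (IE) gives $\Delta G_\star B=0$. By (B.4) and (2.5), $\langle\nabla J,\Delta\rangle=0$. So $K(I-\Pi)$ is constant along both methods, which identifies the limit. ∎

### B.3. Discrete time

Let $x_{t+1}=Ax_t+Bu_t$ with $A$ bounded, and let $\mathcal S$ consist of the gains for which $F_K$ has spectral radius below one. The weight $R_\star:=R+B^*P_\star B$ takes the place of $R$, also in $\chi$ and in Lemma 3.3. Condition (IE) implies the same condition with $R_\star$. Suppose that $\|F_\star^t\|\le Me^{-\alpha t}$, and put $\kappa:=M^2/(1-e^{-\alpha})$. We show that Theorems 3.2 and 3.4 hold with
$$
c(d)=\frac{\varepsilon^2}{68\chi\kappa^3(\varepsilon+d)}.
$$

After normalizing to $R_\star=I$, we have
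$$
D=F^*DF+Z^*Z=F_\star^*DF+Z^*E,\qquad X=FXF^*+\Sigma,
$$
where $E=Z-B^*DF$ and $\nabla J=2EX$. Put $G=(z-F)^{-1}$ and $G_\star=(z-F_\star)^{-1}$ for $|z|=1$, and integrate over the unit circle. The proofs of (2.3) and (2.5) are unchanged. Using $zG=I+FG$, we obtain
$$
G^*Z^*ZG=D+DFG+G^*F^*D,\qquad G\Sigma G^*=zGX+\bar zXG^*-X .
$$
Hence
$$
(I-T)^*(I-T)\succeq I-\Theta-\Theta^*,\qquad \|\hat e\|_F^2\le\|EG\|_F\|\nabla J\|_F .
$$
These are the only consequences of (2.4) and (2.6) used in Theorem 3.2.

For the analogue of Lemma 3.1, write
$$
D=F_\star^*DF_\star+Z^*(I+B^*DB)Z-Z^*B^*DF_\star-F_\star^*DBZ .
$$
This gives $\|D\|\le\kappa(1+\beta)\|Z\|^2+2\kappa M\|Z\|\sqrt{\beta\|D\|}$, and therefore $\|D\|\le6\kappa^3(1+\beta)\|Z\|^2$. From $E=(I+B^*DB)Z-B^*DF_\star$ we get $\|E\|_F\le4\kappa^2(1+\beta)\|Z\|_F$.

Using this bound in the proof of Theorem 3.2 gives the stated $c(d)$. Appendix B.1 applies with sums in place of integrals and with adjusted constants. The proofs of Theorem 3.4 and Appendix B.2 then apply as written. ∎

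### B.4. Estimates uniform in the discount

If $\gamma\ge\gamma'\ge0$, then $K_\star^{\gamma'}$ lies in $\mathcal S_\gamma$, and its cost at discount $\gamma$ is no larger. Hence $P_\star^\gamma\preceq P_\star^{\gamma'}\preceq P_\star$. Condition (IE) gives $\|B\|_F^2\le\|R\|\operatorname{tr}\Sigma/\varepsilon\le\Lambda^3$. Thus $\|K_\star^\gamma\|_F\le\Lambda^{7/2}$, and we take $\rho=\Lambda^5$.

Consider the optimal trajectory of $(A-\gamma I,B)$ from a unit initial state. Its state and input have $L^2$ norms at most $\Lambda$. Write its dynamics as
$$
\dot x=\big(A-(\gamma+\Lambda+1)I\big)x+(\Lambda+1)x+Bu .
$$
The first operator generates a semigroup bounded by $\Lambda e^{-t}$, so $\sup_t\|x(t)\|\le\Lambda^{O(1)}$. By the argument following (B.1), we may take $M,1/\alpha\le\Lambda^{O(1)}$ for all $\gamma\ge0$ simultaneously. Lemma 3.3 with $d=1$ now gives (a).

For (c), apply (B.2) with $N=(\gamma-\gamma')I$. It shows that $K\in\mathcal S_{\gamma'}$ and that $J_{\gamma'}(K)\le J_\gamma(K)+L(\gamma-\gamma')$, after enlarging $L$ by a polynomial factor. The optimal cost at $\gamma'$ is at least the optimal cost at $\gamma$, so (c) follows.

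For (b), let $\underline c\ge\Lambda^{-O(1)}$ be a common lower bound for $c(1)$, and put $\theta:=\min\{1,\underline c^2/(4\rho^2L^2)\}$. By (3.3),
$$
\|K-K_\star^\gamma\|_F\,\|\nabla J_\gamma(K)\|_F\le\rho L\sqrt{2\theta}<\underline c .
$$
So (3.2) fails, and Theorem 3.2 gives (b). ∎

### B.5. Gradient estimation from rollouts

We work with the discounted state, which is $e^{-\gamma t}$ times the physical state, and scale impulses and costs accordingly. Put $B_\varepsilon:=\sqrt\varepsilon BR^{-1/2}$. Draw independently $x_0$, two vectors $\xi,\xi'$ uniform on $\{\pm1\}^m$, and a time $t$ uniform on $[0,t_f]$.

Use an input impulse to start from $x_0+B_\varepsilon\xi$, and observe the state $x$ at time $t$. Apply a second impulse that adds $B_\varepsilon\xi'$. Let $C$ be the cost accumulated during the next $t_f$ time units, and set
$$
\tilde g:=t_f\big(2RKx-\varepsilon^{-1/2}C\,R^{1/2}\xi'\big)x^* .
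$$
Let $\tilde P$ and $\tilde X$ be the integrals defining $P_K$ and $X$ for the discounted plant, truncated at $t_f$. The odd moments of $\xi'$ vanish, so $\mathbb E[C\xi'\mid x]=2B_\varepsilon^*\tilde Px$. Also $t_f\,\mathbb E[xx^*]=\tilde X$. Hence
$$
\mathbb E\tilde g=2(RK-B^*\tilde P)\tilde X .
$$

As long as all earlier estimates have met their tolerance, Lemma 5.1(a) applies to the current gain. The bias is then at most $\Lambda^{O(1)}e^{-2t_f/L}$, which is below $\zeta/2$ for $t_f=\Lambda^{O(1)}\log(2/a)$. Moreover, $\|\tilde g-\mathbb E\tilde g\|_F\le b_1:=t_f(\Lambda m)^{O(1)}$.

We use Hoeffding's inequality in Hilbert space [13, Theorem 3.5]. The mean of $N$ independent centered vectors of norm at most $b_1$ has norm at least $\zeta/2$ with probability at most $2\exp(-N\zeta^2/(8b_1^2))$. Take $\hat g$ to be the mean of $N$ independent copies of $\tilde g$. A union bound over the $\Lambda^{O(1)}/a$ steps proves Corollary 5.3. ∎
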